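# Normal forms for logarithmic flat connections via Cartan's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bischoff proved that flat connections on the Lie algebroid of a positive homogeneous groupoid have a normal form, and that their moduli spaces are affine algebraic quotient stacks. This covers connections with logarithmic poles along weighted homogeneous Saito free divisors. We give a short proof using power series and linear algebra. The connection is normalized only in the directions of a reductive Lie algebra containing the Euler field, and Cartan's formula then forces the normal form in every other direction. The structure group may be any complex linear algebraic group.

**Contents.** 1. Introduction. 2. Homogeneous algebroids. 3. Representation theory of homogeneous algebroids. 4. Classification theorems.

## 1. Introduction

A Fuchsian system $z\,ds/dz=A(z)s$ can be simplified one Taylor coefficient at a time. The process converges and leaves a matrix $S+N(z)$, where $S$ is constant and semisimple and $N$ is a nilpotent polynomial made of resonant terms. Bischoff [B1] extended this normal form to a wide class of singular flat connections in several variables. The purpose of this paper is to deduce his theorem from the same elementary process and one further identity.

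His leading example is Sekiguchi's free divisor $D=\{xy^4+y^3z+z^3=0\}\subset\mathbb C^3$ [Se]. Its logarithmic vector fields have a basis $E,Y,Z$, recalled in Section 4.4, where $E=x\partial_x+2y\partial_y+3z\partial_z$. Write $\alpha,\beta,\gamma$ for the dual basis.

**Theorem 1.1** ([B1, Theorem 1.1]). *Every flat connection on a principal $H$-bundle over $\mathbb C^3$ with logarithmic poles along $D$ is holomorphically gauge equivalent to*
$$d+(S+N)\,\alpha+\left(B-\tfrac{32}{3}xN\right)\beta+(C-4yN)\,\gamma .$$
*Here $S\in\mathfrak h$ is semisimple, the maps $N,B,C:\mathbb C^3\to\mathfrak h$ are holomorphic, $N$ has nilpotent values, and*
$$E(B)=B+[B,S],\qquad E(C)=2C+[C,S],$$
$$E(N)=[N,S],\qquad Y(N)=[N,B],\qquad Z(N)=[N,C],$$
$$Y(C)-Z(B)=24zS+6yB-40xC-[B,C].$$

The general result has two parts. The first classifies the representations of a positive homogeneous groupoid with given semisimple residue [B1, Theorem 5.5]. The second presents the moduli space as an affine algebraic quotient stack [B1, Theorem 5.11]. We prove both in full, as Theorems 4.1, 4.2 and 4.4. We also drop the hypothesis that $H$ is connected and reductive.

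The proof in [B1] works with monodromy, so it starts by integrating the connection to a groupoid representation. It shows that the Jordan components of the monodromy are holomorphic and removes the unipotent ones. The remainder is then linearized in three stages: the monodromies are made constant inside a decreasing chain of reductive centralizers, Bochner averaging is applied near the origin, and a Morita equivalence makes the result global. For algebraicity, the linearization argument is run again on the Lie algebroid itself. The sequels [B2, B3] rely on these results, and we know of no other proof.

Our argument uses none of this machinery. We first remove the non-resonant terms of the connection form $\omega$ along a reductive Lie algebra containing the Euler field. In Theorem 1.1 this just means arranging $\omega(E)=S+N$ with $N$ nilpotent and $LN=0$, where $L=\mathcal L_E+\operatorname{ad}S$. Cartan's formula and flatness give
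$$L\omega=dN+[\omega,N],\qquad\text{and therefore}\qquad L(L\omega)=[L\omega,N].$$
Since $L$ is semisimple and $N$ is nilpotent, $L\omega=0$. So $N$ is horizontal for the whole connection, which yields the normal form. A single estimate, Lemma 3.1, gives both the convergence of the normalization and the finite dimensionality of the moduli problem.

Most of the ingredients are known. The statements, the spaces of normal forms and the twisting formula (4.1) are Bischoff's. Removing non-resonant terms is the method of Poincaré and Dulac. See [Le, BV] for Jordan decompositions and reduction theory in one variable, [YT] for normal crossings, and [CR] for a recent Poisson version. The use of Whitehead's lemma in such an induction goes back to Hermann [He], and formal normal forms for actions on jets of gauge algebras are studied in [Ni]. The operator $L$, its finite-dimensional kernel and Cartan's homotopy appear in [B2]. There they serve to build a derived model and compare tangent complexes, while the classification is quoted from [B1]. Our contribution is the observation that they prove the classification itself.

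Section 2 fixes the setting. Section 3 contains the normalization and the horizontality argument. Section 4 deduces the classification theorems.

**Conventions.** Throughout, $H$ is a complex linear algebraic group with Lie algebra $\mathfrak h$. We embed it as a closed subgroup of some $SL_m(\mathbb C)$, so that it is Zariski closed in the space $\mathfrak{gl}_m$ of all matrices. To match the signs in [B1], the bracket of matrices is $[P,Q]=QP-PQ$. Besides the basics of Lie algebroids, we use the following standard results.

- The semisimple and nilpotent parts of an element of $\mathfrak h$ lie in $\mathfrak h$, as does the logarithm of a unipotent element of $H$ [Bo].
- A finite-dimensional module over a complex semisimple Lie algebra is completely reducible (Weyl) and has vanishing first cohomology (Whitehead) [J, Chapter III].
- Holomorphic principal bundles and vector bundles over $\mathbb C^n$ are trivial [G]. This only serves to write connections as matrices of forms, as is also done in [B1].

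## 2. Homogeneous algebroids

Let $G=(\mathbb C^*)^k\times G_{ss}$, with $G_{ss}$ semisimple and simply connected. Its universal cover is $\tilde G=\mathbb C^k\times G_{ss}$ and its Lie algebra is $\mathfrak g=\mathbb C^k\oplus\mathfrak s$. Let $e_1,\dots,e_k$ be the standard basis of $\mathbb C^k$.

We fix a finite-dimensional representation $V$ of $G$ and an element $e\in\mathbb Z^k$ whose $\mathbb C^*$-action $v\mapsto\lambda\cdot v$ has positive weights. Let $E$ be the vector field generating this action. The polynomials $u$ with $Eu=nu$ are said to have *degree* $n$. They form a finite-dimensional $\mathfrak g$-module $\mathcal O_n$, and $\mathcal O_0=\mathbb C$. We write $u=\sum_{n\ge0}u_n$ for the expansion of a power series by degree.

For a holomorphic Lie algebroid $A$ over $V$, we denote the anchor by $\rho$ and the complex of global holomorphic forms by $(\Omega^\bullet_A,d)$.

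**Definition 2.1.** The algebroid $A$ is *positive homogeneous* if it comes with

1. a Lie algebra homomorphism $\mathfrak g\to\Gamma(A)$, written as an inclusion, such that the vector fields $\rho(x)$ generate the action of $G$;
2. closed forms $\theta^1,\dots,\theta^k\in\Omega^1_A$ with $\theta^i(e_j)=\delta_{ij}$;

and if the derivations $[e_i,-]$ of $\Gamma(A)$ generate an action of $(\mathbb C^*)^k$ on the vector bundle $A$.

The forms $\theta^i$ automatically vanish on $\mathfrak s$. Indeed, for $x\in\mathfrak g$ we have $0=d\theta^i(e,x)=E(\theta^i(x))$, so $\theta^i(x)$ is constant. Closedness then gives $\theta^i([x,y])=0$ for $x,y\in\mathfrak g$.

### 2.1 Examples: groupoids and free divisors

The setting of [B1, Section 5] is a *positive homogeneous groupoid*. This is a source-connected holomorphic Lie groupoid $\mathcal G$ over $V$ with morphisms
$$r:\tilde G\ltimes V\to\mathcal G,\qquad \tau:\mathcal G\to\mathbb C^k .$$
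One requires that $\tau(r(z,v))=z$ for $z\in\mathbb C^k$, and that the lattice be central:
$$r(2\pi\mathrm i n,t(g))\,g=g\,r(2\pi\mathrm i n,s(g))\qquad(n\in\mathbb Z^k,\ g\in\mathcal G).$$
The Lie algebroid of $\mathcal G$ satisfies Definition 2.1, with the data $dr$ and $\theta=d\tau$. Indeed, the derivations $[e_i,-]$ generate conjugation by the bisections $r(z,-)$, and centrality says that this conjugation is trivial for $z\in2\pi\mathrm i\,\mathbb Z^k$.

Next, let $D\subset V$ be a free divisor [Sa] with a reduced equation $\Delta$ of degree $c>0$. Then $T_V(-\log D)$ satisfies Definition 2.1 with $\mathfrak g=\mathbb CE$ and $\theta=\frac1c\,d\log\Delta$, since the $\mathbb C^*$-action preserves $D$ and so acts on logarithmic vector fields. No integration to a groupoid is needed.

### 2.2 Connections and residues

From now on $A$ is positive homogeneous. A *flat connection*, or $H$-representation of $A$, is a form $\omega\in\Omega^1_A\otimes\mathfrak h$ with $d\omega+\frac12[\omega,\omega]=0$. Explicitly,
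$$\rho(a)\omega(b)-\rho(b)\omega(a)+[\omega(a),\omega(b)]=\omega([a,b])\qquad(a,b\in\Gamma(A)).\tag{2.1}$$
A morphism $\omega\to\omega'$ is a holomorphic map $h:V\to H$ satisfying
$$dh=\omega'h-h\omega .\tag{2.2}$$
In this case we write $\omega'=h*\omega=h\omega h^{-1}+dh\,h^{-1}$. A matrix function $N$ is *horizontal* for $\omega$ if $dN+[\omega,N]=0$.

For $x\in\mathfrak g$ the vector field $\rho(x)$ vanishes at the origin. By (2.1), the *residue* $x\mapsto\omega(x)(0)$ is therefore a homomorphism $\mathfrak g\to\mathfrak h$. Let $\omega(e_i)(0)=S_i+\nu_i$ be the Jordan decomposition. Then the residue equals $f+\nu$, where
$$f(e_i)=S_i,\qquad \nu(e_i)=\nu_i,\qquad \nu|_{\mathfrak s}=0 .$$
Both $S_i$ and $\nu_i$ are polynomials in $\omega(e_i)(0)$, so $f$ and $\nu$ are homomorphisms whose images commute. We call $f$ the *semisimple residue*. A morphism $h$ conjugates it by $h(0)$. Let $\operatorname{Rep}_f(A,H)$ be the category of flat connections whose semisimple residue is conjugate to $f$.

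## 3. Representation theory of homogeneous algebroids

Fix a homomorphism $f:\mathfrak g\to\mathfrak h$ for which the elements $S_i=f(e_i)$ are semisimple. For $x\in\mathfrak g$, let $\mathcal L_x$ be the Lie derivative, and define
$$L_x=\mathcal L_x+[f(x),-]\quad\text{on }\Omega^\bullet_A\otimes\mathfrak{gl}_m,\qquad L_i=L_{e_i}.$$
These operators form a representation of $\mathfrak g$. They commute with $d$ and are derivations of the matrix product.

### 3.1 Three lemmas

The first lemma is a form of the classical convergence theorem at a Fuchsian singularity.

**Lemma 3.1.** *Let $a:V\to\operatorname{End}(\mathbb C^l)$ be holomorphic. Every formal power series solution of $Eu=au$ converges on $V$, and the space of solutions is finite dimensional.*

*Proof.* Let $\|\cdot\|$ be the supremum norm on a closed polydisc $P$ centred at $0$, and put $C=\sum_j\|a_j\|<\infty$. In degree $n$ the equation reads $nu_n=\sum_{j\le n}a_ju_{n-j}$. Hence
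$$n\|u_n\|\le C\max_{j\le n}\|u_j\| .$$
For $n>C$ this forces $\|u_n\|\le\max_{j<n}\|u_j\|$. So $\|u_n\|\le\max_{j\le C}\|u_j\|$ for every $n$. In particular, a solution is determined by its terms of degree at most $C$.

Since $u_n(\frac12\cdot v)=2^{-n}u_n(v)$, the series converges uniformly on $\frac12\cdot P$. These polydiscs exhaust $V$. ∎

**Lemma 3.2.** *Let $u\in\Omega^\bullet_A\otimes\mathfrak{gl}_m$. If $L_i^qu=0$ for some $q\geq1$, then $L_iu=0$. In particular, if $L_iu=Tu$ for a nilpotent operator $T$ commuting with $L_i$, then $L_iu=0$.*

*Proof.* On each finite-order jet space at the origin, $\mathcal L_{e_i}$ generates a representation of $\mathbb C^*$ and so is diagonalizable. It commutes with the diagonalizable operator $[S_i,-]$, so $L_i$ is diagonalizable there too. Thus every jet of $L_iu$ vanishes. For the last claim, note that $L_i^qu=T^qu$ for all $q$. ∎

The third lemma is the familiar extension of Whitehead's lemma to reductive Lie algebras.

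**Lemma 3.3.** *Let $M$ be a finite-dimensional $\mathfrak g$-module with $M^{\mathfrak g}=0$. Let $c:\mathfrak g\to M$ be a cocycle, meaning a linear map with $c([x,y])=x\,c(y)-y\,c(x)$. Then there is $u\in M$ with $c(x)=xu$ for all $x$.*

*Proof.* Since $e_i$ is central, $x\,c(e_i)=e_i\,c(x)$. We may treat each joint generalized eigenspace of $e_1,\dots,e_k$ separately. If some $e_i$ is invertible, take $u=e_i^{-1}c(e_i)$.

Otherwise all the $e_i$ are nilpotent. Then $M^{\mathfrak s}=0$, since a nonzero $M^{\mathfrak s}$ would contain a common null vector of the $e_i$. By Whitehead's lemma we may subtract a map $x\mapsto xu$ and assume that $c|_{\mathfrak s}=0$. Then $c(e_i)\in M^{\mathfrak s}$, so $c=0$. ∎

### 3.2 Normalization

Call a flat connection $\omega$ *normalized* if $\omega|_{\mathfrak s}=f|_{\mathfrak s}$ and the functions
$$N_i=\omega(e_i)-S_i$$
have nilpotent values, commute with each other, and are killed by every $L_x$. This is a condition on $\omega|_{\mathfrak g}$ alone. A normalized connection has semisimple residue $f$, because $[S_i,N_i(0)]=(L_iN_i)(0)=0$.

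**Proposition 3.4.** *Every flat connection $\omega$ with semisimple residue $f$ is isomorphic to a normalized one.*

*Proof.* Under $L$, the module $\mathcal O_n\otimes\mathfrak h$ is completely reducible, by Weyl's theorem and the diagonalizability of the $L_i$. Write it as $\mathfrak k_n\oplus\mathfrak q_n$, where $\mathfrak k_n$ is the space of invariants and $\mathfrak q_n$ is the sum of the nontrivial irreducible submodules. We have $[\mathfrak k_j,\mathfrak k_n]\subset\mathfrak k_{j+n}$. Also $\mathfrak k_n=0$ for large $n$, since $L_e=n+[f(e),-]$ in degree $n$.

Write $\omega|_{\mathfrak g}=f+b$. The constant term $b_0=\nu$ takes values in $\mathfrak k_0$, and (2.1) becomes
$$L_xb(y)-L_yb(x)+[b(x),b(y)]=b([x,y])\qquad(x,y\in\mathfrak g).\tag{3.1}$$
The operators $[\nu_i,-]$ commute with $L$ and with each other. Hence $L'_x=L_x+[\nu(x),-]$ is a second representation of $\mathfrak g$, and it preserves $\mathfrak k_n$ and $\mathfrak q_n$. By Lemma 3.2, an $L'$-invariant vector is $L$-invariant. So $\mathfrak q_n$ has no nonzero $L'$-invariants.

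*Removing non-resonant terms.* Let $n\ge1$, and suppose that $b_j$ takes values in $\mathfrak k_j$ for all $j<n$. Let $c$ be the $\mathfrak q_n$-component of $b_n$. The brackets $[b_j(x),b_{n-j}(y)]$ with $0<j<n$ lie in $\mathfrak k_n$, so the $\mathfrak q_n$-component of (3.1) is
$$L'_xc(y)-L'_yc(x)=c([x,y]).$$
By Lemma 3.3, $c(x)=L'_xu_n$ for some $u_n\in\mathfrak q_n$. The gauge transformation $\exp(-u_n)$ leaves the terms of $b$ of degree less than $n$ unchanged, and replaces $b_n(x)$ by $b_n(x)-L'_xu_n\in\mathfrak k_n$. We continue by induction.

*Convergence.* The products $\exp(-u_n)\cdots\exp(-u_1)$ stabilize in each degree and define a formal matrix $h$. The successive maps $b$ likewise stabilize to a map $b^\infty$ whose degree $n$ term takes values in $\mathfrak k_n$. This map is polynomial, since $\mathfrak k_n=0$ for large $n$. Passing to the limit in (2.2) gives
$$Eh=\big(f(e)+b^\infty(e)\big)h-h\,\omega(e),$$
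where $\omega$ is the original connection. By Lemma 3.1, $h$ is holomorphic on $V$. The polynomial equations of $H$ hold for each finite product, hence for $h$. Thus $h$ is a gauge transformation and $(h*\omega)|_{\mathfrak g}=f+b^\infty$.

*The limit is normalized.* The values of $b^\infty$ are $L$-invariant, so (3.1) says that $b^\infty$ is a Lie algebra homomorphism. In particular the functions $N_i=b^\infty(e_i)$ commute. The elements of $b^\infty(\mathfrak s)$ vanish at the origin. Since $\mathfrak s=[\mathfrak s,\mathfrak s]$, they vanish there to every order, and so are zero.

Finally, $L_eN_i=0$ gives $E\operatorname{tr}(N_i^j)=0$ for all $j\geq 1$. Hence $\operatorname{tr}(N_i^j)=\operatorname{tr}(\nu_i^j)=0$, and $N_i$ has nilpotent values. ∎

### 3.3 Jordan–Chevalley decomposition

We now pass from $\mathfrak g$ to the whole algebroid. Contracting the flatness equation with $x\in\mathfrak g$ and using Cartan's formula $\mathcal L_x=d\iota_x+\iota_xd$ gives $\mathcal L_x\omega-d(\omega(x))+[\omega(x),\omega]=0$. Equivalently, every flat connection satisfies
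$$L_x\omega=dN+[\omega,N],\qquad\text{where }N=\omega(x)-f(x).\tag{3.2}$$

**Proposition 3.5.** *Let $\omega$ and $\omega'$ be normalized connections.*

1. *Each $N_i$ is horizontal for $\omega$.*
2. *Every morphism $h:\omega\to\omega'$ satisfies $L_xh=0$ for all $x\in\mathfrak g$.*

*Proof.* (1) Put $\eta=dN_i+[\omega,N_i]$. By (3.2), $\eta=L_i\omega$. Since $L_iN_i=0$,
$$L_i\eta=[L_i\omega,N_i]=[\eta,N_i].$$
The operator $[-,N_i]$ is nilpotent and commutes with $L_i$, so Lemma 3.2 gives $L_i\eta=0$. This says that $L_i^2\omega=0$. By the same lemma, $\eta=L_i\omega=0$.

(2) Evaluating (2.2) on $x\in\mathfrak s$ gives $L_xh=0$. Evaluating it on $e_i$ gives $L_ih=N_i'h-hN_i$. The operator $u\mapsto N_i'u-uN_i$ is nilpotent and commutes with $L_i$, so $L_ih=0$ by Lemma 3.2. ∎

## 4. Classification theorems

### 4.1 Classification of flat connections

Keep $f$ as in Section 3. Let $X_f$ be the set of pairs $(\sigma,N)$ such that

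- $\sigma$ is a flat connection with $\sigma|_{\mathfrak g}=f$;
- $N=(N_1,\dots,N_k)$ consists of commuting holomorphic maps $V\to\mathfrak h$ which have nilpotent values and are horizontal for $\sigma$.

Let $K_f$ be the group of holomorphic maps $h:V\to H$ with $L_xh=0$ for all $x\in\mathfrak g$. By (2.2), these are exactly the gauge transformations preserving the condition $\sigma|_{\mathfrak g}=f$. So $K_f$ acts on $X_f$ by
$$h*(\sigma,N)=(h*\sigma,\ hNh^{-1}).$$
We abbreviate $\sum_i\theta^iN_i$ to $\theta\cdot N$.

**Theorem 4.1.** *The map $(\sigma,N)\mapsto\sigma+\theta\cdot N$ defines an equivalence of categories*
$$K_f\ltimes X_f\simeq\operatorname{Rep}_f(A,H).$$

*Proof.* Suppose that $\omega=\sigma+\theta\cdot N$ with commuting $N_i$. Then $[\omega,N_i]=[\sigma,N_i]$, so $N_i$ is horizontal for $\omega$ exactly when it is horizontal for $\sigma$. As the $\theta^i$ are closed, the curvatures of $\omega$ and $\sigma$ differ by
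$$\sum_i\big(dN_i+[\sigma,N_i]\big)\wedge\theta^i .$$

For $(\sigma,N)\in X_f$ it follows that $\omega$ is flat. It is normalized, because horizontality along $x\in\mathfrak g$ reads $L_xN_i=0$. Conversely, if $\omega$ is normalized, then $(\omega-\theta\cdot N,N)\in X_f$ by Proposition 3.5(1).

Our map is thus a bijection from $X_f$ to the set of normalized connections. It is $K_f$-equivariant, so it defines a faithful functor. This functor is full by Proposition 3.5(2). It is essentially surjective by Proposition 3.4, applied after a constant gauge transformation which makes the semisimple residue equal to $f$. ∎

### 4.2 Classification of groupoid representations

Let $\mathcal G$ be a positive homogeneous groupoid with Lie algebroid $A$. After trivializing the bundle, an $H$-representation of $\mathcal G$ is a holomorphic homomorphism $\phi:\mathcal G\to H$. A morphism $\phi\to\phi'$ is a holomorphic map $h:V\to H$ with $h(t(g))\phi(g)=\phi'(g)h(s(g))$. The *monodromy* of $\phi$ consists of the functions $v\mapsto\phi(r(2\pi\mathrm in,v))$ for $n\in\mathbb Z^k$.

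Let $F:\tilde G\to H$ be a homomorphism with semisimple monodromy. Equivalently, $f=dF$ has semisimple values on the $e_i$. Let $p^*F$ be the representation $(g,v)\mapsto F(g)$ of $\tilde G\ltimes V$. Following [B1], let $X_F$ be the set of pairs $(\phi_s,U)$ such that

- $\phi_s:\mathcal G\to H$ is a homomorphism with $\phi_s\circ r=p^*F$;
- $U:\mathbb Z^k\to\operatorname{Aut}(\phi_s)$ is a homomorphism with unipotent values.

Taking logarithms, we can write $U_n=\exp(2\pi\mathrm i\,n\cdot N)$ for unique commuting maps $N_i:V\to\mathfrak h$ with nilpotent values. They are holomorphic, since the logarithm of a unipotent matrix is given by a polynomial. Define
$$\phi(g)=\exp\big(\tau(g)\cdot N(t(g))\big)\,\phi_s(g).\tag{4.1}$$
Finally, let $\operatorname{Rep}_F(\mathcal G,H)$ be the category of representations whose derivative lies in $\operatorname{Rep}_f(A,H)$.

**Theorem 4.2** ([B1, Theorem 5.5]). *Formula (4.1) defines an equivalence of categories*
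$$\operatorname{Aut}(p^*F)\ltimes X_F\simeq\operatorname{Rep}_F(\mathcal G,H).$$

*Proof.* A homomorphism from a source-connected groupoid to $H$ is determined by its derivative. Hence two representations have the same morphisms as their derivatives. In particular $\operatorname{Aut}(p^*F)=K_f$.

By (2.2), the automorphisms of a flat connection are its horizontal $H$-valued functions. Horizontal matrix functions form an algebra, so a nilpotent function is horizontal if and only if its exponential is. Therefore $(\phi_s,U)\mapsto(d\phi_s,N)$ identifies $X_F$ with the set of $(\sigma,N)\in X_f$ for which $\sigma$ integrates to $\mathcal G$.

For such a pair, all the maps $\exp(z\cdot N)$ with $z\in\mathbb C^k$ are automorphisms of $\phi_s$. Since $\tau$ is additive, (4.1) is a homomorphism, and its derivative is $\sigma+\theta\cdot N$. The same formula with $-N$ turns an integral of $\sigma+\theta\cdot N$ into an integral of $\sigma$. So one of these connections integrates to $\mathcal G$ exactly when the other does, and Theorem 4.1 restricts to the stated equivalence. ∎

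The monodromy of (4.1) is $U_n\,F(2\pi\mathrm in)$. The two factors commute, so they are its unipotent and semisimple parts. Hence $\phi_s$ is the semisimple component of $\phi$ in the sense of [B1], where the semisimple residue is defined as the restriction of $\phi_s\circ r$ to $\tilde G\times\{0\}$. This restriction is $F$. Every representation is isomorphic to one of the form (4.1) for some $F$, so our category $\operatorname{Rep}_F(\mathcal G,H)$ is the same as the one in [B1].

**Remark 4.3.** The two structure theorems on which [B1] bases the classification now follow from it. Formula (4.1) is the Jordan–Chevalley decomposition [B1, Theorem 4.6] for positive homogeneous groupoids. It is unique and functorial because $U$ is the unipotent part of the monodromy. If the monodromy is semisimple, then $N=0$ and $\phi\circ r\cong p^*F$. For $\mathcal G=\tilde G\ltimes V$ this is the linearization theorem [B1, Theorem 4.8]. Bischoff also proves the decomposition for homogeneous groupoids which are not positive. That case plays no role in the classification, and we do not treat it.

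### 4.3 Algebraic moduli stacks

**Theorem 4.4** ([B1, Theorem 5.11]). *The set $X_f$ is naturally an affine algebraic variety, and $K_f=\operatorname{Aut}(p^*F)$ is an affine algebraic group acting algebraically on it. Thus Theorem 4.1 presents the moduli space of flat $A$-connections with semisimple residue conjugate to $f$ as the affine algebraic quotient stack $[X_f/K_f]$.*

*Proof.* Put
$$R=\{u\in\Omega^0_A\otimes\mathfrak{gl}_m: L_eu=0\},\qquad W=\{\sigma\in\Omega^1_A\otimes\mathfrak h: L_e\sigma=0\}.$$
In a global frame of $A$, both equations have the form $Eu=au$ with $a$ holomorphic. So $R$ and $W$ are finite dimensional by Lemma 3.1. Clearly $K_f\subset R$. For $(\sigma,N)\in X_f$ we have $L_e\sigma=0$ by (3.2), and $L_eN_i=0$ by horizontality. Hence $X_f\subset W\times R^k$.

The value of a coefficient, or of one of its derivatives, at a point of $V$ is a linear function on $R$ or $W$. Each condition defining $K_f$ or $X_f$ is therefore a family of polynomial equations indexed by the points of $V$. So both sets are Zariski closed.

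Point evaluations span the duals of $R$ and $W$, so regularity of a map into these spaces can be checked at each point of $V$. Since $H\subset SL_m$, the inverse of $h$ is its adjugate. The expressions
$$hh',\qquad h^{-1},\qquad (h\sigma+dh)h^{-1},\qquad hN_ih^{-1}$$
are thus polynomial at each point. Hence the group operations and the action are regular.

The coordinate rings of $X_f$ and $K_f$ are generated by regular functions of the point values of $\sigma$, $N$ and $h$. They therefore depend neither on the frame of $A$ nor on the embedding of $H$. ∎

When $\mathcal G$ is source simply connected, every flat connection integrates by Lie's second theorem, and $X_F=X_f$. This is the identification used in the statement of [B1, Theorem 5.11].

### 4.4 Sekiguchi's free divisor

Let $\Delta=xy^4+y^3z+z^3$. The basis of $T_{\mathbb C^3}(-\log D)$ used in Theorem 1.1 consists of $E$ and
$$Y=2y\,\partial_x+(2z-24xy)\,\partial_y-(2y^2+32xz)\,\partial_z,\qquad Z=3z\,\partial_x-9y^2\,\partial_y-12yz\,\partial_z .$$
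These two fields are called $V$ and $W$ in [B1]. Direct computation gives
$$E\Delta=9\Delta,\qquad Y\Delta=-96x\Delta,\qquad Z\Delta=-36y\Delta,$$
$$[E,Y]=Y,\qquad[E,Z]=2Z,\qquad[Y,Z]=24zE+6yY-40xZ .$$
The determinant of the three fields is $-18\Delta$, so they form a basis by Saito's criterion [Sa]: logarithmic fields whose determinant is a reduced equation of the divisor are a basis.

*Proof of Theorem 1.1.* Apply Theorem 4.1 with $\mathfrak g=\mathbb CE$ and
$$\theta=\tfrac19\,d\log\Delta=\alpha-\tfrac{32}{3}x\,\beta-4y\,\gamma .$$
The connection form becomes $\sigma+\theta N$, where $\sigma=S\alpha+B\beta+C\gamma$ is flat, $S$ is constant and semisimple, and $N$ is nilpotent and horizontal for $\sigma$. This is the stated expression. Equation (2.1) for $\sigma$ on the pairs $(E,Y)$, $(E,Z)$ and $(Y,Z)$ gives the three equations for $B$ and $C$. Horizontality along $E$, $Y$ and $Z$ gives the three equations for $N$. ∎

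## References

[B1] F. Bischoff, *Normal forms and moduli stacks for logarithmic flat connections*, arXiv:2209.00631. Theorem numbers refer to the arXiv version.

[B2] F. Bischoff, *The derived moduli stack of logarithmic flat connections*, arXiv:2301.00962.

[B3] F. Bischoff, *Castling equivalence for logarithmic flat connections*, arXiv:2306.17802.

[Bo] A. Borel, *Linear Algebraic Groups*, 2nd ed., Springer, 1991.

[BV] D. G. Babbitt and V. S. Varadarajan, *Formal reduction theory of meromorphic differential equations: a group theoretic view*, Pacific J. Math. 109 (1983).

[CR] M. Corrêa and M. Rodríguez Peña, *A Poisson–Poincaré–Dulac for Poisson connections*, arXiv:2602.14132.

[G] H. Grauert, *Analytische Faserungen über holomorph-vollständigen Räumen*, Math. Ann. 135 (1958).

[He] R. Hermann, *The formal linearization of a semisimple Lie algebra of vector fields about a singular point*, Trans. Amer. Math. Soc. 130 (1968).

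[J] N. Jacobson, *Lie Algebras*, Interscience, 1962.

[Le] A. H. M. Levelt, *Jordan decomposition for a class of singular differential operators*, Ark. Mat. 13 (1975).

[Ni] M. Niestijl, *Generalized positive energy representations of groups of jets*, arXiv:2211.10390.

[Sa] K. Saito, *Theory of logarithmic differential forms and logarithmic vector fields*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 27 (1980).

[Se] J. Sekiguchi, *A classification of weighted homogeneous Saito free divisors*, J. Math. Soc. Japan 61 (2009).

[YT] M. Yoshida and K. Takano, *Local theory of Fuchsian systems. I*, Proc. Japan Acad. 51 (1975).
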